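\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\diff}{{{\rm Diff}\,({\mathbb C},0)}}
\newcommand{\diffalpha}{{{\rm Diff}_{\alpha}({\mathbb C},0)}}

\begin{document}

\title[A dimension count for pseudogroups on $(\C,0)$]{A dimension count for
stabilizers and hyperbolic orbits of generic pseudogroups on $(\C,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rebelo and Reis proved that generic conjugates of two local diffeomorphisms of
$(\C,0)$ generate a pseudogroup with cyclic stabilizers away from the origin
and with infinitely many orbits of hyperbolic fixed points. We give a short,
self-contained proof of their theorem. It rests on comparing the numbers of
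edges and of vertices in a finite piece of an orbit, and it needs no assumption
about Cremer points.
\end{abstract}

\maketitle

\noindent \hspace{0.9cm} {\small Key-words: generic pseudogroups - stabilizers -
hyperbolic fixed points}

\bigskip

\noindent \hspace{0.9cm} {\small AMS-Classification: 37C85 - 37F75 - 34M35}

\section{Introduction}

This note deals with two questions about a pseudogroup generated by local
holomorphic diffeomorphisms fixing $0\in\C$. Both come from the theory of
foliations, where orbits stand for leaves and stabilizers for holonomy groups.

The first question concerns {\it hyperbolic}\, fixed points, that is, points $p$
fixed by an element $H$ of the pseudogroup with $|H'(p)|\neq 1$. Their study goes
back to Il'yashenko \cite{Il}, and they are known to accumulate at the origin as
soon as the group of germs at $0$ is not solvable, see \cite{BLL1}, \cite{SRO}.
Since a single orbit may account for infinitely many such points, one asks
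whether they fill infinitely many {\it different}\, orbits. The second question
is whether the stabilizer of every point other than the origin is cyclic.

Rebelo and Reis \cite{RR} answered both questions in the affirmative for generic
pseudogroups whose generators lie in prescribed analytic conjugacy classes, a
constraint dictated by the applications to singular foliations. They built on the
work of Mattei, Rebelo and Reis \cite{MRR}, according to which such a pseudogroup
generically has no relations beyond those of a free product. A counterpart of the
second answer for foliations of Stein manifolds is due to Firsova \cite{Fi}.

Let us fix the terminology needed for the statement. We write $\diff$ for the
group of germs of holomorphic diffeomorphisms fixing $0$, and $\diffalpha$ for
the subgroup of germs of the form $z+O(z^{\alpha+1})$, which is the whole group
if $\alpha=0$. These groups carry the analytic topology, cf.\ Section~2. A
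{\it representative}\, of a germ is a one-to-one holomorphic map inducing it and
defined on a connected open neighborhood of $0$. As in \cite{RR}, the
{\it stabilizer}\, of a point $p$ is the group of germs at $p$ of those elements
of the pseudogroup that fix $p$.

\vspace{0.2cm}

\noindent {\bf Theorem A}. {\sl Fix $\alpha\in\N$ and representatives $f_1,f_2$
of two elements of $\diff$. There is a dense $G_\delta$ set
$\mathcal U\subset\diffalpha\times\diffalpha$ such that, for every
$(h_1,h_2)\in\mathcal U$ and for all representatives of $h_1$ and $h_2$, the
pseudogroup $\Gamma$ generated by $h_1^{-1}\circ f_1\circ h_1$ and
$h_2^{-1}\circ f_2\circ h_2$ has the following properties.
\begin{enumerate}
\item Every point $p\neq0$ has trivial or cyclic stabilizer.
\item If $f_1,f_2$ differ from the identity and are not both of order~$2$, then
there are points $Q_n\neq 0$, tending to $0$ and lying in pairwise distinct
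orbits, each of which is a hyperbolic fixed point of an element of $\Gamma$.
\end{enumerate}}

\vspace{0.2cm}

This is Theorem~A of \cite{RR}, without its hypothesis that the generators have
no Cremer point. The condition $p\neq0$ and the condition on the orders are not
displayed in the statement given in \cite{RR}, but they are used in its proof and
cannot be omitted (Remark~\ref{exceptions}). What the absence of Cremer points
adds is a version of item~(1) for words rather than germs, and we recover that
version as well (Remark~\ref{words}).

The proof in \cite{RR}, which is the only one known to us, separates the common
fixed points of two words one at a time. It follows multiplicities and boundary
points through successive perturbations, and it runs an induction on the length
of the words with several cases and subcases. It also takes as input the main
theorem of \cite{MRR} and the results of \cite{BLL1}, \cite{BLL2} on hyperbolic
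fixed points and the density of their multipliers.

The argument below needs none of this. We regard an orbit as a graph. In a finite
piece of this graph each vertex is an unknown and each edge is an equation. Once
some obviously redundant edges are discarded, Lagrange interpolation shows that,
generically, the equations cannot outnumber the unknowns. Hence each orbit has at
most one cycle left, which is item~(1). The same inequality shows that the germs
at $0$ form a free product, and item~(2) then follows from an explicit rescaling.

Several ingredients are borrowed. The dimension count is an elementary instance
of the reasoning behind the multijet transversality theorem, cf.\ \cite{GG}.
Perturbing $h_1,h_2$ by interpolation polynomials and telling orbits apart by
their multipliers are both ideas found in \cite{RR}. Lemmas~\ref{free}
and~\ref{hyperbolic} are forms of known results, reproved here in full. What we
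add is to apply the count to graphs instead of pairs of words.

Section~2 introduces the graph. In Section~3, Theorem~A is deduced from the
inequality just described, namely Proposition~\ref{count}. This proposition is
proved in Section~4 by means of an interpolation lemma, whose proof is the object
of Section~5.

\section{General set up}

The {\it analytic topology}\, (\cite{Ta}, \cite{MRR}) on the space of holomorphic
germs vanishing at $0$ is defined by the distance
$$
d_A(u,v)=\sup_{k\geq1}|c_k|^{1/k},\qquad\text{where } u-v=\sum_{k\geq1}c_kz^k .
$$
This distance is complete, because a Cauchy sequence converges coefficientwise
and bounds of the form $|c_k|\leq\delta^k$ pass to the limit. The subset
$\diffalpha$ is open if $\alpha=0$ and closed otherwise. By Baire's theorem, the
complement of a meagre subset of $\diffalpha\times\diffalpha$ therefore contains
a dense $G_\delta$ set. We shall use two more facts, both immediate from the
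formula for $d_A$.
\begin{itemize}
\item[(a)] If $u_n\to u$ and $R>0$, then $u_n-u$ is holomorphic on $\{|z|<R\}$
for large $n$ and tends to $0$ uniformly there.
\item[(b)] If $P_n$ are polynomials of bounded degree, vanishing at $0$, whose
coefficients tend to $0$, then $u+P_n\to u$.
\end{itemize}

The representatives $f_1,f_2$ are fixed from now on. Given representatives of
$h_1,h_2$, we set
$$
\varphi_i=h_i^{-1}\circ f_i\circ h_i,\qquad i=1,2 .
$$
An exponent $-1$ always denotes the inverse of the given one-to-one map, and a
composition is defined wherever all its successive steps are. The elements of
$\Gamma$ are the compositions of the maps $\varphi_1^{\pm1},\varphi_2^{\pm1}$.

\begin{obs}
Theorem~A remains true if the maps $\varphi_i^{\pm1}$ are restricted to smaller
neighborhoods of $0$. Indeed, stabilizers and orbits can only shrink, whereas the
points $Q_n$ will be constructed, with their whole itineraries, arbitrarily close
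to $0$. This covers the pseudogroup ``on a disc $D$'' of \cite{RR}. There each
germ $u$ and its inverse are given on discs $A$ and $B$. We understand, as usual,
that these two maps are mutually inverse wherever they can be composed, so that
they make up one representative of $u$, defined on $A\cup u^{-1}(B)$.
\end{obs}

Let $X$ be the graph with vertex set $\C\setminus\{0\}$ that has an oriented edge
of {\it color}\, $i$ from $x$ to $\varphi_i(x)$ whenever $\varphi_i(x)$ is
defined. Loops and multiple edges are allowed, and paths may run through edges in
either direction. A path from $x$ to $x'$ spells a composition of the maps
$\varphi_i^{\pm1}$ taking $x$ to $x'$, whose germ at $x$ is the {\it holonomy}\,
of the path. Thus the components of $X$ are the orbits of $\Gamma$ other than
$\{0\}$, and holonomy maps the fundamental group $\pi_1(X,p)$ onto the stabilizer
of $p$.

A {\it cycle}\, is a subgraph homeomorphic to a circle. At each vertex, at most
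one edge of color $i$ arrives and at most one leaves. Hence a cycle all of whose
edges have color $i$ is a periodic orbit of $\varphi_i$, and two different
one-colored cycles never share an edge. We call a cycle {\it flat}\, if it is
one-colored and its holonomy is the identity. Flat cycles occur, for instance,
when $f_i$ has finite order, and no choice of $h_i$ removes them.

Finally, a complex number is called {\it rational}\, if its real and imaginary
parts are rational.

\section{Proof of Theorem~A}

Genericity enters only through the following statement, whose proof is postponed
to Sections~4 and~5.

\begin{prop}\label{count}
There is a dense $G_\delta$ set $\mathcal U\subset\diffalpha\times\diffalpha$
such that the following holds for every $(h_1,h_2)\in\mathcal U$ and all
representatives of $h_1,h_2$. If $Y$ is a finite subgraph of $X$ containing no
flat cycle, then
$$
\#\{\text{edges of }Y\}\ \leq\ \#\{\text{non-rational vertices of }Y\}.
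$$
\end{prop}

Item~(1) will follow at once. For item~(2) we need two lemmas. The first is the
main theorem of \cite{MRR} at the level of germs, and it is the only reason for
singling out the rational points. Looking at the first repetition in an itinerary
is a standard device in proofs of generic freeness, cf.\ \cite{Gh}.

\begin{lema}\label{free}
If $(h_1,h_2)\in\mathcal U$, then the group generated by the germs of
$\varphi_1,\varphi_2$ at $0$ is the free product of the two cyclic groups they
generate.
\end{lema}

\begin{proof}
Let $r_i\leq\infty$ be the order of the germ $\varphi_i$. Let $W$ be a non-empty
product of syllables $\varphi_i^k$, $0<|k|<r_i$, with alternating colors $i$, and
suppose that $W$ is the identity near $0$. Choose a punctured disc $\Delta$ about
$0$ containing no fixed point of the finitely many maps $\varphi_i^j$ with
$0<|j|\leq|k|$ for some syllable $\varphi_i^k$ of $W$. This is possible since
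none of them has trivial germ at $0$.

Read letter by letter from a rational point $x\neq0$ close to $0$, the word $W$
traces a closed path in $X$ that stays in $\Delta$ and never backtracks. Stop
this path the first time it returns to a vertex already visited. The subgraph $Y$
traced so far has as many edges as vertices, and it contains exactly one cycle,
which is spelled by consecutive letters of $W$. If this cycle were one-colored,
these letters would belong to a single syllable, against the choice of $\Delta$.
So $Y$ contains no flat cycle. As it has the rational vertex $x$, it violates
Proposition~\ref{count}.
\end{proof}

The second lemma is a version of the classical existence theorem for hyperbolic
fixed points, cf.\ \cite{BLL1}, \cite{SRO}. Its principle, which is to play off
against each other two germs with different orders of tangency to the identity,
is classical too, see also \cite{Na}.

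\begin{lema}\label{hyperbolic}
Suppose that the group of germs of $\Gamma$ at $0$ is not solvable. Then there
are points $z_n\neq0$ and elements $H_n\in\Gamma$ such that
$$
H_n(z_n)=z_n,\qquad z_n\to0,\qquad 0\neq\log|H_n'(z_n)|\to0 .
$$
\end{lema}

\begin{proof}
Commutators are tangent to the identity and, for $j\geq1$, the coefficient of
$z^{j+1}$ is additive on the group of germs $z+O(z^{j+1})$. By induction, the
$j$-th derived subgroup consists of germs $z+O(z^{j+1})$. Since none of these
subgroups is trivial, $\Gamma$ contains elements
$$
F(z)=z+az^{k+1}+\cdots,\qquad G(z)=z+bz^{l+1}+\cdots
$$
with $ab\neq0$, $k\geq1$ and $l>2k$.

There is a number $\zeta$ with $b\zeta^{l-k}=\pm a$ and
${\rm Re}\,(a\zeta^k)\neq0$. Indeed, multiplying $\zeta$ by
$e^{\pi\sqrt{-1}/(l-k)}$ preserves the first condition and rotates $a\zeta^k$ by
the angle $\pi k/(l-k)\in(0,\pi)$. Replacing $G$ by $G^{-1}$ if necessary, we
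assume that $b\zeta^{l-k}=a$.

Put $H_n=F^{-1}\circ G^n$ and $\varepsilon=n^{-1/(l-k)}$, so that
$n\varepsilon^{l+1}=\varepsilon^{k+1}$. Fix $R>|\zeta|$. The estimates below are
uniform for $|w|\leq R$ as $n\to\infty$. On the disc $|z|\leq2R\varepsilon$ the
map $G$ moves points by $O(\varepsilon^{l+1})$, and $n$ such moves add up to
$O(\varepsilon^{k+1})=o(\varepsilon)$. Hence, for large $n$, all the iterates
$G^j(\varepsilon w)$, $0\leq j\leq n$, stay in this disc and are of the form
$\varepsilon(w+O(\varepsilon))$. Each of the $n$ moves is therefore equal to
$\varepsilon^{l+1}(bw^{l+1}+O(\varepsilon))$. Adding them and applying $F^{-1}$,
we obtain
$$
H_n(\varepsilon w)=\varepsilon w+\varepsilon^{k+1}\psi_n(w),\qquad
\psi_n(w)=bw^{l+1}-aw^{k+1}+O(\varepsilon).
$$
The polynomial $bw^{l+1}-aw^{k+1}$ vanishes at $\zeta$, with derivative
$(l-k)a\zeta^k$. By Hurwitz's theorem, $\psi_n$ has a zero $w_n$ with
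$w_n\to\zeta$. For large $n$, the point $z_n=\varepsilon w_n\neq 0$ is fixed by
$H_n$, and $H_n'(z_n)=1+\varepsilon^k\psi_n'(w_n)$. Thus
$$
\log|H_n'(z_n)|=\varepsilon^k\bigl((l-k)\,{\rm Re}\,(a\zeta^k)+o(1)\bigr),
$$
which is non-zero for large $n$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\mathcal U$ be given by Proposition~\ref{count} and let
$(h_1,h_2)\in\mathcal U$.

(1) Delete one edge from each flat cycle of $X$, and call the resulting graph
$X'$. A path running through a deleted edge can be sent the other way around the
corresponding flat cycle, and this does not alter its holonomy. So the stabilizer
of $p$ is a quotient of the free group $\pi_1(X',p)$. If this group had rank at
least~$2$, then $X'$ would contain a finite subgraph made of a tree and two
further edges. This subgraph would have more edges than vertices and no flat
cycle, contradicting Proposition~\ref{count}. Hence the stabilizer is trivial or
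cyclic.

(2) The free product of two non-trivial groups, not both of order~$2$, contains a
free group of rank~$2$ (see \cite[I.1.3]{Se}), so it is not solvable. By
Lemma~\ref{free}, we may apply Lemma~\ref{hyperbolic}. The stabilizers of the
points of one orbit are conjugate to one another, and they are trivial or cyclic
by item~(1). Therefore the numbers $\log|H'(x)|$, where $x$ is in this orbit and
$H\in\Gamma$ fixes $x$, are integer multiples of a single real number. Since
$0\neq\log|H_n'(z_n)|\to0$, each orbit contains $z_n$ for only finitely many $n$.
A suitable subsequence of $(z_n)$ is the required sequence $(Q_n)$.
\end{proof}

The next two remarks compare our statement with that of \cite{RR} and play no
part in the proof. They use a consequence of the Leau--Fatou flower theorem
\cite{CG}: a one-to-one map fixing $0$, whose germ has infinite order and whose
derivative at $0$ is a root of unity, has no periodic point in some punctured
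neighborhood of $0$.

\begin{obs}\label{exceptions}
The origin must be excluded from item~(1), since its stabilizer is the free
product of Lemma~\ref{free}. Item~(2) plainly fails for $f_1={\rm id}$ and
$f_2(z)=-z$. It also fails, for all $h_1,h_2$, if $f_1(z)=f_2(z)=-z$ on a disc
centered at $0$. In that case $\varphi_i^{-1}=\varphi_i$, so the square of any
element of a stabilizer is the germ of a power of $T=\varphi_1\circ\varphi_2$.
Since $T'(0)=1$, either $T$ is the identity near $0$ or it has no periodic point
near $0$ other than $0$.
\end{obs}

\begin{obs}\label{words}
Suppose that neither $f_i$ has a Cremer point, which means that each of them is
linearizable or has a root of unity as its derivative at $0$. Suppose also that
their domains are small enough. Then $f_i$ has a periodic point other than $0$
only if its order is finite, and the period is then equal to this order. So every
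flat cycle spells the trivial element of the free product, and the detours made
in the proof of item~(1) do not change the element spelled by a path.
Consequently the {\it words}\, fixing a point $p\neq0$ represent a trivial or
cyclic subgroup of the free product. The Cremer examples recalled in
\cite[Section~2]{RR} have iterates equal to the identity on small open sets. Such
iterates matter for words, but they contribute nothing to a group of germs.
\end{obs}

\section{Proof of Proposition~\ref{count}}

We shall see that a subgraph with too many edges prescribes $m$ values of the
pair $(h_1,h_2)$ in terms of fewer than $m$ parameters. Let us first say
precisely why this is exceptional.

Fix integers $m_1,m_2\geq0$ and put $m=m_1+m_2$. A {\it table}\, is a family of
pairs of complex numbers $(x_{ij},y_{ij})$, with $i=1,2$ and $1\leq j\leq m_i$,
such that for each $i$ the numbers $x_{ij}$ are non-zero and pairwise distinct.
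Tables form an open subset $\mathcal T$ of $\C^{2m}$. A pair of germs $(h_1,h_2)$
{\it fits}\, a table if there are representatives of $h_1,h_2$ satisfying
$h_i(x_{ij})=y_{ij}$ for all $i,j$.

\begin{lema}\label{interpolation}
Let $S$ be an open subset of $\C^d$, with $0\leq d<m$, and let
$\tau:S\to\mathcal T$ be holomorphic. The pairs that fit $\tau(s)$ for some
$s\in S$ form a meagre subset of $\diffalpha\times\diffalpha$.
\end{lema}

This lemma is proved in the next section.

\begin{proof}[Proof of Proposition~\ref{count}]
Suppose that, for some representatives of $h_1,h_2$, the graph $X$ has a finite
subgraph $Y$ with no flat cycle, with $e$ edges and with $n<e$ non-rational
vertices. We have to show that the pairs $(h_1,h_2)$ for which this happens form
a meagre set.

Let $Y_i$ consist of the $e_i$ edges of $Y$ of color $i$ and of their endpoints,
which we denote by $x_{i1},\dots,x_{im_i}$. These points lie in the domain of
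$h_i$. Setting $y_{ij}=h_i(x_{ij})$, we obtain a table that $(h_1,h_2)$ fits.

Each component of $Y_i$ is an oriented segment or an oriented cycle. A segment
has one more vertex than it has edges, so there are exactly $m_i-e_i$ segments.
An edge of $Y_i$ from $x$ to $x'$ means that $h_i(x')=f_i(h_i(x))$. Hence the
values of $h_i$ at the successive vertices of a component are
$$
y,\ f_i(y),\ f_i^2(y),\ \dots,
$$
where $y$ is the value at the first vertex (chosen at will on a cycle). Call $y$
the {\it initial value}\, of the component. On a cycle of length $k$ we have
$f_i^k(y)=y$, and the germ of $f_i^k$ at $y$ is not the identity because the
cycle is not flat. So $y$ is an isolated fixed point of an iterate of $f_i$. Such
points form a countable set that does not depend on $h_1,h_2$.

There are thus only countably many possibilities for the following data: the
abstract colored and oriented graph $Y$, with the above labels and first
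vertices; the set of its rational vertices and their positions; and the initial
values of the cycles of $Y_1$ and $Y_2$. Fix these data. The table is then a
holomorphic function $\tau$ of the positions of the $n$ remaining vertices and of
the initial values of the segments. This function does not involve $h_1,h_2$. It
is defined on the open set where the vertices are non-zero and distinct and where
the required iterates of $f_1,f_2$ exist. The number of its variables is
$$
d=n+(m_1-e_1)+(m_2-e_2)=m+n-e<m .
$$
By Lemma~\ref{interpolation}, the pairs under consideration lie in a countable
union of meagre sets.
\end{proof}

\section{Polynomial perturbations: proof of Lemma~\ref{interpolation}}

\begin{proof}[Proof of Lemma~\ref{interpolation}]
Write $\tau(s)=(x_{ij}(s),y_{ij}(s))$. Consider the triples
$(\Omega_1,\Omega_2,K)$ of the following kind. Each $\Omega_i$ is a connected
neighborhood of $0$ that is a finite union of open discs with rational centers
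and radii. The set $K\subset S$ is a closed ball with rational center and radius
(a point if $d=0$), and $x_{ij}(K)\subset\Omega_i$ for all $i,j$. To such a
triple associate the set $\mathcal B$ of pairs
$(h_1,h_2)\in\diffalpha\times\diffalpha$ such that each $h_i$ extends
holomorphically to $\Omega_i$, not necessarily injectively, and such that for
some $s\in K$
\begin{equation}\label{fit}
h_i(x_{ij}(s))=y_{ij}(s)\qquad\text{for all } i,j .
\end{equation}
There are countably many sets $\mathcal B$, and every pair that fits some
$\tau(s)$ belongs to one of them. To see this, join $0$ to the points $x_{ij}(s)$
by arcs in the domain of $h_i$, cover these arcs by finitely many small discs,
and take for $K$ a small ball containing $s$. It remains to check that each
$\mathcal B$ is closed and has empty interior.

{\it $\mathcal B$ is closed.} Let $(h_{1,n},h_{2,n})\in\mathcal B$ converge to
$(h_1,h_2)$. We may assume that the corresponding parameters $s_n$ converge to
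some $s\in K$. The set $\Omega_i$ is bounded and connected. So, by fact~(a) of
Section~2, the germ $h_i=h_{i,n}+(h_i-h_{i,n})$ extends to $\Omega_i$, and
$h_{i,n}\to h_i$ uniformly there. Equations~(\ref{fit}) pass to the limit.

{\it $\mathcal B$ has empty interior.} Fix $(h_1,h_2)\in\mathcal B$. Let
$\mathcal P\simeq\C^m$ be the space of pairs $P=(P_1,P_2)$ of polynomials with
$\deg P_i<m_i$, where $P_i=0$ if $m_i=0$. Set
$$
h^P=(h_1+z^{\alpha+2}P_1,\ h_2+z^{\alpha+2}P_2)\in\diffalpha\times\diffalpha .
$$
The pair $h^P$ satisfies~(\ref{fit}) for a given $s$ exactly when
$$
P_i(x_{ij}(s))=\frac{y_{ij}(s)-h_i(x_{ij}(s))}{x_{ij}(s)^{\alpha+2}}
\qquad\text{for all } i,j .
$$
By Lagrange's formula, these equations have a unique solution $P=L(s)$ in
$\mathcal P$, and $L$ is holomorphic on a neighborhood of $K$. Thus
$h^P\in\mathcal B$ if and only if $P\in L(K)$. Since $d<m$, the set $L(K)$ has
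Lebesgue measure zero in $\mathcal P$, so its complement contains elements $P$
arbitrarily close to $0$. By fact~(b) of Section~2, the corresponding pairs
$h^P\notin\mathcal B$ come arbitrarily close to $(h_1,h_2)$.
\end{proof}

\end{document}
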